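\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tol}{\mathrm{TOL}}
\newcommand{\one}{\mathbf 1}

\title{Simulation of McKean--Vlasov SDEs with super-linear growth\\ beyond the Monte Carlo rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

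\begin{abstract}
We construct explicit particle schemes for McKean--Vlasov SDEs whose error in the number $N$ of particles is $N^{-1+\epsilon}$, in every dimension, in place of the Monte Carlo rate $N^{-1/2}$. The coefficients are smooth, the drift may grow polynomially, and the noise may be degenerate and depend on the law. The particles have equal weights and each receives increments with the usual distribution. The gain comes from coupling the increments of different particles, at almost linear cost per step.

With $M$ time steps and any prescribed order $r$, the marginal laws are approximated with error $M^{-r}+N^{-1+\epsilon}$, and this error has Gaussian tails. In the Euler version each particle is driven by a Brownian motion and has pathwise mean square error $M^{-1}+N^{-2+2\epsilon}$. No equally weighted particle method can improve on $1/N$ in general. For smooth scalar or kernel interactions, accuracy $\tol$ is reached with $O(\tol^{-1-\delta})$ operations for every $\delta>0$.

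\medskip
\noindent\emph{Keywords:} McKean--Vlasov equation, interacting particle system, super-linear growth, discrepancy, quasi-Monte Carlo, concentration inequality.
\end{abstract}

\section{Introduction}

This paper asks how accurately $N$ particles can simulate a McKean--Vlasov stochastic differential equation (MV-SDE)
\[
\dd X_t=b(X_t,\mu_t)\,\dd t+\sigma(X_t,\mu_t)\,\dd W_t,\qquad \mu_t=\mathrm{Law}(X_t),
\]
whose drift grows faster than linearly, as it does in models of neuron networks and of phase transitions. The standard method replaces $\mu_t$ by the empirical measure of $N$ particles driven by independent Brownian motions, and discretises time with a step $h$.

Dos Reis, Engelhardt and Smith \cite{DES} proved that a tamed Euler version of this method has mean square error $O(N^{-1/2}+h)$ in dimension $d<4$, with slower rates in higher dimensions. They observed that the untamed scheme can be destroyed by a single particle. They also stressed that the real target is the flow of marginal laws, and left concentration inequalities and weak rates for it open. The known concentration bounds, such as \cite{MT,DLR}, rest on Lipschitz, boundedness or convexity conditions.

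For interactions given by kernels, the root mean square error in $N$ has since been brought down to $N^{-1/2}$ in all dimensions, also under super-linear growth \cite{SNKD}. This is sharp for independent noises, by the central limit theorem \cite{Mel}. For smooth coefficients the \emph{bias} is of order $1/N$ \cite{CST}, but each run still fluctuates at order $N^{-1/2}$. Multilevel methods lower the cost of reaching accuracy $\tol$ \cite{HT,STT,HKN,NNS,BS}. The best of these bounds are $\tol^{-2}$ up to small losses, which is the cost of plain Monte Carlo integration.

Closer to our work are attempts to pass this barrier by quasi-Monte Carlo. In \cite{BHTW} low-discrepancy inputs are assigned to whole trajectories; in the presence of diffusion the faster rates are conjectured and observed numerically. In \cite{HST} the SDE is replaced by a probability flow with an estimated score, and the error bounds are conditional. An older idea is to match quasi-random numbers to the current positions at every step \cite{MC,LLT,GC}. The improvements proved for it concern a fixed number of steps: variance $O(N^{-3/2})$ for certain scalar chains \cite{LLT}, and error $o(N^{-1/2})$ in higher dimensions \cite{GC}.

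\emph{Our contribution.} Firstly, we give explicit schemes that approximate the marginal laws with error $M^{-r}+N^{-1+\epsilon}$, where $M$ is the number of steps and $r$ is arbitrary (Theorem \ref{thm:main}). The bound comes with a Gaussian concentration inequality, and a weaker form of it holds for almost every realisation of the noise. For smooth coefficients this supplies both the weak rate and the concentration bound asked for in \cite{DES}, at the square of the Monte Carlo rate up to $N^\epsilon$. The exponent of $N$ is optimal (Proposition \ref{prop:lower}).

Secondly, in the Euler case each particle is driven by a true Brownian motion, and its pathwise mean square error is $O(N^{-2+2\epsilon}+h)$ (Theorem \ref{thm:path}). Finally, the total cost of accuracy $\tol$ is $O(\tol^{-1-\delta})$ (Corollary \ref{cor:cost}). To our knowledge, no stochastic particle method for such equations was known to have any of these rates. We need more smoothness than \cite{DES}, and our constants depend on the dimension; see Remark \ref{rem:price}.

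The mechanism is as follows. The statistical error of one step is the average of $N$ centred terms of size $\sqrt h$, and independence makes it $\sqrt{h/N}$. We instead spread the increments evenly among the particles of \emph{every box} of the state space. The error of a step then drops to $\sqrt h/N$, up to logarithms. Each increment keeps its correct law, so these errors are martingale differences, and the $1/h$ steps add up in square. Tested on Lyapunov functions, the same estimate controls the super-linear growth.

Several tools are borrowed. The increments are built from the self-balancing walk of Alweiss, Liu and Sawhney \cite{ALS}, applied to dyadic boxes as in \cite{Beck}, with random flips in the spirit of \cite{Owen}. That walk has been used for integration against a fixed measure in \cite{DM,BJ}. We stop and tame as in \cite{LM,HJK}, extrapolate the interaction in time as in \cite{CM}, and telescope the error as in \cite{TT}.

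Section \ref{sec:prelim} fixes the setting and defines the schemes, and Section \ref{sec:main} states the results. Examples are in Section \ref{sec:ex} and proofs in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We write $\langle\mu,\phi\rangle=\int\phi\,\dd\mu$ and $Q_R=[-R,R]^d$. A \emph{box} is a product of intervals of any type, possibly unbounded. Laws are compared in the metric
\[
\mathbf d_n(\mu,\mu')=\sup\big\{\langle\mu-\mu',\phi\rangle:\ \phi\in C^n(\R^d),\ |\partial^\beta\phi|\le1\text{ for }|\beta|\le n\big\}.
\]
Let $H_n$ be the Hilbert space with squared norm $\sum_{|\beta|\le n}\int|\partial^\beta\phi(y)|^2(1+|y|^2)^{-d-2}\dd y$. By the Sobolev embedding on unit balls, the map $y\mapsto\delta_y$ is $n-d-1$ times continuously differentiable with values in the dual $H_n^*$. It and these derivatives are bounded by $C(1+|y|)^{d+2}$. Moreover $\mathbf d_n(\mu,\mu')\le C\|\mu-\mu'\|_{H_n^*}$.

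\subsection{McKean--Vlasov stochastic differential equations}

Let $W$ be an $l$-dimensional Brownian motion, $\cH$ a separable Hilbert space and $f:\R^d\to\cH$. On $[0,T]$ we consider
\begin{equation}\label{eq:mv}
\dd X_t=B(X_t,\theta_t)\,\dd t+\Sigma(X_t,\theta_t)\,\dd W_t,\qquad \theta_t=\langle\mu_t,f\rangle,\quad \mu_t=\mathrm{Law}(X_t).
\end{equation}
Finite-dimensional $\cH$ gives scalar interactions, and $f(y)=\delta_y$ gives general kernels (Section \ref{sec:ex}). Fix an order $r\ge1$ and put $n_0=d+l+2r+3$.

\begin{assumption}\label{ass}
The maps $f,B,\Sigma$ are $n_0$ times continuously differentiable. There is $q\ge0$, and for each $A>0$ a constant $C_A$, such that the following hold.
\begin{enumerate}
\item For $\|\vartheta\|\le A$, the values of $f,B,\Sigma$ and of their derivatives up to order $n_0$ at $(x,\vartheta)$ are bounded by $C_A(1+|x|)^q$.
\item For $\|\vartheta\|\le A$ and all $x,x'$,
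\[
(x-x')\cdot\big(B(x,\vartheta)-B(x',\vartheta)\big)\le C_A|x-x'|^2,\qquad |\Sigma(x,\vartheta)-\Sigma(x',\vartheta)|\le C_A|x-x'|.
\]
\item $\mu_0$ has moments of all orders, and \eqref{eq:mv} has a solution on $[0,T]$ with $\theta$ bounded.
\end{enumerate}
\end{assumption}

If the coefficients are also uniformly Wasserstein-Lipschitz in the law, as in \cite{DES}, the solution in item 3 exists by \cite[Theorem 3.3]{DST}. We write $\Sigma_a$ for the columns of $\Sigma$, and $\cA_\vartheta=B(\cdot,\vartheta)\cdot\nabla+\frac12\mathrm{tr}\big(\Sigma\Sigma^\top(\cdot,\vartheta)\nabla^2\big)$.

\textbf{Balanced random numbers.} Let $x_1,\dots,x_N\in\R^d$. Random vectors $V_1,\dots,V_N$ are \emph{$D$-balanced} for these points if each is uniform on $(0,1)^m$ and, almost surely, for all boxes $Q\subset\R^d$ and $Q'\subset(0,1)^m$,
\begin{equation}\label{eq:bal}
\big|\#\{i:x_i\in Q,\ V_i\in Q'\}-\mathrm{vol}(Q')\,\#\{i:x_i\in Q\}\big|\le D .
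\end{equation}
Proposition \ref{prop:sampler} generates such vectors. From now on $D_N=C_*(\log N)^{2(d+l)}$, for a fixed and sufficiently large $C_*$.

\textbf{Initial particles.} We start from possibly random points $\zeta^1,\dots,\zeta^N$ with
\begin{equation}\label{eq:init}
\big|\#\{i:\zeta^i\in Q\}-N\mu_0(Q)\big|\le D_N\quad\text{for all boxes }Q.
\end{equation}
Such points exist for every $\mu_0$ \cite{AD}. If $\mu_0$ is a product measure, apply Proposition \ref{prop:sampler} to $N$ equal points of $\R$ with $m=d$, and then apply the marginal quantile functions. In that case each $\zeta^i$ has law $\mu_0$.

Given a radius $R\ge1$, let $X^i_0=\Pi\zeta^i$, where $\Pi$ is the projection onto $Q_{R+1}$. Let $\mu^N_k=\frac1N\sum_i\delta_{X^i_k}$, and let $\cF_k$ be generated by all randomness used before step $k$. We denote by $\hat\theta_k$ the computed value of $\langle\mu^N_k,f\rangle$. It is $\cF_k$-measurable and may have an error of norm at most $1/N$.

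\textbf{The balanced Euler scheme ($r=1$).} Let $h=T/M$ and $t_k=kh$. At step $k$, draw vectors $V^i_k\in(0,1)^l$ that are, conditionally on $\cF_k$, $D_N$-balanced for the positions $X^i_k$. Apply the standard normal quantile function to each coordinate to get $Z^i_k$, and clip the coordinates to $[-R,R]$ to get $Y^i_k$. With the taming map $\mathcal T(z)=z/\max(1,|z|)$, set
\[
X^i_{k+1}=X^i_k+\one_{\{X^i_k\in Q_R\}}\,\mathcal T\Big(hB(X^i_k,\hat\theta_k)+\sqrt h\,\Sigma(X^i_k,\hat\theta_k)Y^i_k\Big).
\]
A particle is \emph{active} while it is in $Q_R$ and \emph{frozen} afterwards. All particles stay in $Q_{R+1}$.

\textbf{Balanced schemes of order $r\ge2$.} We use the mesh $t_k=T(k/M)^r$, with steps $h_k=t_{k+1}-t_k\le rT/M$. For $k\ge r-1$, let $p_k$ be the $\cH$-valued polynomial of degree less than $r$ with
\[
p_k\big((t_j-t_k)/h_k\big)=\hat\theta_j,\qquad k-r<j\le k .
\]
For $k<r-1$ let $p_k\equiv\hat\theta_k$. The norm $\|p\|$ of a polynomial is the sum of the norms of its coefficients.

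For a word $\alpha=(\alpha_1,\dots,\alpha_j)$ in the letters $0,\dots,l$, let $|\alpha|=j$ and
\[
I_\alpha(t)=\int_{0<s_1<\dots<s_j<t}\dd W^{\alpha_1}_{s_1}\cdots\dd W^{\alpha_j}_{s_j},\qquad W^0_s=s .
\]
By the Richter--Tchakaloff theorem \cite{BT}, some finitely supported random vector has the same moments up to order $2r+1$ as $(I_\alpha(1))_{1\le|\alpha|\le r}$. Label its atoms by distinct points of $[-1,1]$ and let $\nu$ be the law of the label. Let $J_\alpha$ be the interpolation polynomial that maps each label to the $\alpha$-coordinate of its atom. These objects depend only on $l$ and $r$.

For a polynomial $p$, the operators $\cL^0=\partial_s+h_k\cA_{p(s)}$ and $\cL^a=\sqrt{h_k}\,\Sigma_a(\cdot,p(s))\cdot\nabla$ act on functions of $(s,x)$. The weak It\^o--Taylor step \cite{KP} is
\begin{equation}\label{eq:step}
\Theta_k(x,p,y)=x+\sum_{1\le|\alpha|\le r}\big(\cL^{\alpha_1}\cdots\cL^{\alpha_{|\alpha|}}\id\big)(0,x)\,J_\alpha(y).
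\end{equation}
Draw $D_N$-balanced numbers $V^i_k\in(0,1)$ as before, let $Y^i_k$ be the $V^i_k$-quantile of $\nu$, and set
\begin{equation}\label{eq:scheme}
X^i_{k+1}=X^i_k+\one_{\{X^i_k\in Q_R\}}\,\mathcal T\big(\Theta_k(X^i_k,p_k,Y^i_k)-X^i_k\big).
\end{equation}
The Euler scheme is the case $r=1$ of \eqref{eq:step}--\eqref{eq:scheme}, with $J_0=1$, $J_a(y)=y_a$ and $\nu$ the law of a clipped Gaussian vector. The dimension of $Y^i_k$ is denoted by $m$, so $m=l$ if $r=1$ and $m=1$ otherwise.

\section{Main Results}\label{sec:main}

Costs are counted in arithmetic operations, comparisons, uniform random numbers and pointwise evaluations of the given functions and their derivatives.

\begin{proposition}[Balanced sampling]\label{prop:sampler}
For any $N\ge2$ points of $\R^d$ and any $m\ge1$, one can generate $D$-balanced vectors in $(0,1)^m$ with $D\le C(\log N)^{2(d+m)}$, at expected cost at most $CN(\log N)^{d+m+1}$. Here $C$ depends only on $d$ and $m$.
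\end{proposition}

\subsection*{Approximation of the marginal laws}

We measure the error by
\[
\mathcal E=\max_{0\le k\le M}\Big(\big\|\langle\mu^N_k,f\rangle-\theta_{t_k}\big\|+\mathbf d_{n_0+d+1}(\mu^N_k,\mu_{t_k})\Big).
\]
Any further observable with the regularity of $f$ is covered by appending it to $f$.

\begin{theorem}[Rate and concentration]\label{thm:main}
Let Assumption \ref{ass} hold and let $\epsilon\in(0,\frac12]$. There is $\gamma_0>0$, depending only on $d,l,r,q,\epsilon$, with the following property. Fix $\gamma\in(0,\gamma_0]$ and run the scheme of order $r$ with $R=\min(N,M^r)^\gamma$. Then there is $C$ such that, for all $2\le M\le N^2$ and $\lambda\ge1$,
\begin{equation}\label{eq:conc}
\bP\Big(\mathcal E>C\big(M^{-r}+\lambda N^{-1+\epsilon}\big)\Big)\le e^{-\lambda^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:sure}
\mathcal E\le C\big(M^{-r}+\sqrt M\,N^{-1+\epsilon}\big)\quad\text{almost surely.}
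\end{equation}
\end{theorem}

In particular, every $L^p$ norm of $\mathcal E$ is $O(M^{-r}+N^{-1+\epsilon})$. The condition $M\le N^2$ serves only to absorb a factor $\sqrt{\log M}$. Estimate \eqref{eq:sure} rules out the particle corruption of \cite{DES}. For instance, the Euler scheme with $M\approx N^{2/3}$ has error $O(N^{-2/3+\epsilon})$ in every run.

\begin{proposition}[Optimality]\label{prop:lower}
Let $\mu$ be the law at time $T$ of the solution of $\dd X_t=X_t\,\dd W_t$, $X_0=1$. For each $n$ there is $c>0$ such that $\mathbf d_n\big(\frac1N\sum_i\delta_{x_i},\mu\big)\ge c/N$ for all $N$ and all $x_1,\dots,x_N\in\R$.
\end{proposition}

\subsection*{Pathwise error and cost}

\begin{theorem}[Strong convergence]\label{thm:path}
In the setting of Theorem \ref{thm:main}, let $r=1$ and suppose that each $\zeta^i$ has law $\mu_0$. There are Brownian motions $W^i$, with $W^i$ independent of $\zeta^i$ and $W^i_{t_{k+1}}-W^i_{t_k}=\sqrt h\,Z^i_k$, such that the solutions $\bar X^i$ of \eqref{eq:mv} driven by $W^i$ and started at $\zeta^i$ satisfy
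\[
\max_{1\le i\le N}\E\Big[\max_{0\le k\le M}|\bar X^i_{t_k}-X^i_k|^2\Big]\le C\big(N^{-2+2\epsilon}+h\big).
\]
\end{theorem}

The $W^i$ are of course not independent of one another.

\begin{corollary}[Cost]\label{cor:cost}
Let $\mu_0$ be a product measure with all moments finite. Suppose either that $\dim\cH<\infty$ and Assumption \ref{ass} holds for every $r$, or that the coefficients are of the kernel type \eqref{eq:kernel} below. Let $\phi$ be smooth, with each derivative of polynomial growth, and let $\delta>0$. Then $\E\,\phi(X_T)$ can be computed with root mean square error $\tol$ at expected cost $O(\tol^{-1-\delta})$.
\end{corollary}

\begin{remark}[The role of smoothness and dimension]\label{rem:price}
Smoothness growing with $d$ cannot be avoided. Randomised quadrature of $C^n$ functions on a cube has worst-case error at least $cN^{-1/2-n/d}$ \cite{Bak}, so the rate $1/N$ needs $n\ge d/2$ even without dynamics. The results of \cite{DES,HKN,BS} need only Lipschitz-type conditions, and in that respect they are more general than ours. Conversely, methods with \emph{unequal} weights, such as grids or cubature with recombination \cite{LL}, are not subject to Proposition \ref{prop:lower} and can have higher order in a fixed dimension.
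\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Ginzburg--Landau and neuron network models}

Both test models of \cite{DES} have $\cH=\R$. For the Ginzburg--Landau equation, $f(x)=x$, $B(x,\vartheta)=\frac12\sigma^2x-x^3+c\vartheta$ and $\Sigma(x,\vartheta)=\sigma x$. Assumption \ref{ass} holds for every $r$.

In the FitzHugh--Nagumo network, $d=l=3$ and $f(x)=x_3$. With a sigmoid $S$, the drift is
\[
B(x,\vartheta)=\Big(x_1-\tfrac13x_1^3-x_2+I-J(x_1-V_{rev})\vartheta,\ \ c(x_1+a-bx_2),\ \ a_rS(x_1)(1-x_3)-a_dx_3\Big).
\]
The nonzero entries of $\Sigma$ are a constant, a multiple of $(x_1-V_{rev})\vartheta$ and, in the third row, a function of class $C_b^\infty$ that vanishes for $x_3\notin(0,1)$. As in \cite{BFT}, we start the third coordinate in $[0,1]$, and it then stays there. We may therefore replace $1-x_3$ by a $C_b^\infty$ function of the same sign that agrees with it on $[0,1]$. Items 1 and 2 of Assumption \ref{ass} then hold for every $r$. Item 3 follows, for initial laws with all moments, by Picard iteration on $[0,1]$-valued paths $\theta$. The noise is degenerate here, and the coefficients are not Lipschitz in the law uniformly in $x$.

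\subsection{General interaction kernels}

Let
\begin{equation}\label{eq:kernel}
b(x,\mu)=b_0(x)+\int k_b(x,y)\,\mu(\dd y),\qquad \sigma(x,\mu)=\int k_\sigma(x,y)\,\mu(\dd y).
\end{equation}
Here $b_0$ is smooth and one-sided Lipschitz, with derivatives of polynomial growth. The kernels are smooth, and all their derivatives of positive order are bounded. For any $n\ge n_0+d+1$, take
\[
\cH=H_n^*,\quad f(y)=\delta_y,\quad B(x,\vartheta)=b_0(x)+\vartheta\big(k_b(x,\cdot)\big),\quad \Sigma(x,\vartheta)=\vartheta\big(k_\sigma(x,\cdot)\big).
\]
The maps $x\mapsto k_b(x,\cdot)$ and $x\mapsto k_\sigma(x,\cdot)$ are smooth into $H_n$ with bounded derivatives. Hence Assumption \ref{ass} holds whenever $\mu_0$ has all moments.

\subsection*{Conclusions and future work}

The rate $N^{-1/2}$ of particle methods is caused by the independence of the noises, and a near-linear amount of work per step removes it. Our results are asymptotic. The powers of $\log N$ are not optimised, and we have not tested numerically at which $N$ the gain appears. Bounds that are uniform in time, or valid for discontinuous observables, remain open.

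\section{Proof of Main Results}\label{sec:proofs}

Constants $C$ may change from line to line. They never depend on $N$, $M$, $\lambda$ or the indices of particles and steps.

\subsection{Balanced sampling}

Let $\Lambda=\lceil\log_2N\rceil$. The first lemma is the walk of \cite{ALS}. We include its short analysis, which follows \cite{DM}.

\begin{lemma}\label{lem:signs}
For points $z_1,\dots,z_n\in\R^{d'}$ with $n\le N$, one can find, at expected cost $O(n\Lambda^{d'+1})$, signs $s_i=\pm1$ with
\[
\Big|\sum_{i:z_i\in Q}s_i\Big|\le\Delta:=C\Lambda^{3d'/2+1}\quad\text{for every box }Q.
\]
\end{lemma}

\begin{proof}
Replace each coordinate by its rank in $\{0,\dots,2^\Lambda-1\}$, breaking ties by index. Call a product of dyadic intervals of ranks a \emph{block}. Each point lies in $\rho=(\Lambda+1)^{d'}$ blocks. The set of points in a box is a disjoint union of at most $(2\Lambda)^{d'}$ blocks. Let $v_i$ be the unit vector, indexed by the nonempty blocks, that equals $\rho^{-1/2}$ on the blocks containing $z_i$ and zero elsewhere.

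Put $A=2\log(8N\rho)\ge1$ and $w_0=0$. At stage $i$, abort if $|w_{i-1}\cdot v_i|>A$. Otherwise draw $s_i=\pm1$ with conditional mean $-w_{i-1}\cdot v_i/A$, and set $w_i=w_{i-1}+s_iv_i$. Let $\Omega_i$ be the event that there is no abortion up to stage $i$. We claim that
\[
\E\big[\one_{\Omega_i}e^{\eta\cdot w_i}\big]\le e^{A|\eta|^2/2}\quad\text{for all vectors }\eta.
\]
By Hoeffding's lemma, the left side is at most
\[
e^{(\eta\cdot v_i)^2/2}\,\E\big[\one_{\Omega_{i-1}}e^{\eta'\cdot w_{i-1}}\big],\qquad \eta'=\eta-(\eta\cdot v_i)v_i/A .
\]
Since $A|\eta'|^2\le A|\eta|^2-(\eta\cdot v_i)^2$, the claim follows by induction.

Thus $\bP(\Omega_i\cap\{|\eta\cdot w_i|>A\})\le2e^{-A/2}$ for unit vectors $\eta$. Apply this to the $n$ abortion tests and to the at most $n\rho$ coordinates of $w_n$. With probability at least $1-4N\rho e^{-A/2}=\frac12$, the walk finishes with $|w_n|_\infty\le A$. Repeat until this happens. Every block then has signed sum at most $A\sqrt\rho$ in modulus, so every box has signed sum at most $(2\Lambda)^{d'}A\sqrt\rho$. Listing the nonempty blocks by sorting costs $O(n\rho\Lambda)$, and each attempt costs $O(n\rho)$.
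\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sampler}]
First let $m=1$, with points $x_i\in\R^{d'}$. Split the indices into two classes according to the signs of Lemma \ref{lem:signs}, all multiplied by one fresh fair sign. Split each class in the same way, and continue for $\Lambda$ rounds. Each index receives $\Lambda$ binary digits, which are independent and fair because of the fresh signs. They select a dyadic cell of length $2^{-\Lambda}$, and we draw $V_i$ uniformly from that cell. So $V_i$ is uniform on $(0,1)$.

Fix a box $Q$. Let $n(I)=\#\{i:x_i\in Q,\ V_i\in I\}$ and $n=\#\{i:x_i\in Q\}$. If $I$ is a dyadic interval longer than a cell, the count of each of its halves is within $\Delta/2$ of $n(I)/2$. By induction, $|n(I)-|I|n|\le\Delta$ for all dyadic intervals down to the cells. Any interval is a disjoint union of at most $2\Lambda$ of these and of at most two parts of cells. A cell contains at most $1+\Delta$ of the counted points. Hence \eqref{eq:bal} holds with
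\[
D=(2\Lambda+2)\Delta+2\le C\Lambda^{3d'/2+2}.
\]
The classes of each round are disjoint, so the expected cost is $O(N\Lambda^{d'+2})$.

For general $m$, generate the $j$-th coordinates by applying this construction to the points $(x_i,V_{i,1},\dots,V_{i,j-1})\in\R^{d+j-1}$. Each new coordinate is uniform given the earlier ones, so $V_i$ is uniform on the cube. Removing the coordinates one at a time in \eqref{eq:bal} shows that the $m$ values of $D$ add up. Since $d'\le d+m-1$, the stated bounds follow.
\end{proof}

We use \eqref{eq:bal} through the Koksma--Hlawka inequality, in the following form. For $S\subset\{1,\dots,n\}$, let $\partial_S=\prod_{j\in S}\partial_j$.

\begin{lemma}\label{lem:KH}
Let $\varrho$ be a finite signed measure on $[-A,A]^n$ with $|\varrho(Q)|\le D$ for all boxes $Q$. For every $C^n$ map $F$ with values in a Hilbert space,
\[
\|\langle\varrho,F\rangle\|\le D\,(1+2A)^n\max_S\sup_{[-A,A]^n}\|\partial_SF\|.
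\]
\end{lemma}

\begin{proof}
The fundamental theorem of calculus, applied in each variable, gives
\[
F(x)=\sum_S(-1)^{|S|}\int_{[-A,A]^S}\partial_SF(z_S,A)\,\one_{\{x_j\le z_j\text{ for all }j\in S\}}\,\dd z_S,
\]
where the coordinates outside $S$ are set to $A$. Integrate this against $\varrho$.
\end{proof}

\subsection{One-step estimates}

Replacing $f$ by $(f,\delta_\cdot)$, with values in $\cH\times H^*_{n_0+d+1}$, preserves Assumption \ref{ass} and does not change the particles. We do so, and take the new component of $\hat\theta_k$ to be exact. It then suffices to bound
\[
e_k=\|\hat\theta_k-\theta_{t_k}\|,\qquad \bar e_k=\max_{j\le k}e_j,
\]
because $\mathcal E\le C(\bar e_M+1/N)$.

Let $X^{t,x}$ solve the SDE in \eqref{eq:mv} from $x$ at time $t$, with the path $\theta$ held fixed. Put $L^0=\partial_t+\cA_{\theta_t}$ and $L^a=\Sigma_a(\cdot,\theta_t)\cdot\nabla$. For a function $\phi$ of $x$, define
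\[
T_k\phi(x)=\sum_{j=0}^r\frac{h_k^j}{j!}\big((L^0)^j\phi\big)(t_k,x),\qquad [\phi]_x=\max_{|\beta|\le n_0-1}\ \sup_{|x'-x|\le1}\|\partial^\beta\phi(x')\|.
\]
Lemmas \ref{lem:kolm} and \ref{lem:step} involve an exponent $c_0\ge d$, which depends only on $d,l,r,q$, and the weight $\omega(x)=(1+|x|)^{c_0}$. They remain true when $c_0$ is increased, so one value serves for both.

\begin{lemma}\label{lem:kolm}
The path $\theta$ is of class $C^r$, and $\|(L^0)^j\phi(t,x)\|\le C\omega(x)[\phi]_x$ for $j\le r$. For $k\le n\le M$, the function $u^n_k(x)=\E f(X^{t_k,x}_{t_n})$ satisfies $[u^n_k]_x\le C\omega(x)$. For $k<n$,
\[
\|u^n_k(x)-u^n_{k+1}(x)\|\le Ch_k\omega(x),\qquad \|u^n_k(x)-T_ku^n_{k+1}(x)\|\le Ch_k^{r+1}\omega(x).
\]
\end{lemma}

\begin{proof}
These are standard estimates for monotone SDEs; compare \cite[Chapter 1]{C}. Item 2 of Assumption \ref{ass} gives pathwise uniqueness and $\|X^{t,x}_s\|_{L^p}\le C_p(1+|x|)$ for all $p$. By It\^o's formula and induction on $j\le r$, we have $\theta\in C^j$ and $\theta^{(j)}_t=\E[((L^0)^jf)(t,X_t)]$. The bound on $(L^0)^j\phi$ then follows from item 1.

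Each derivative $U$ of $X^{t,x}$ in $x$ solves
\[
\dd U=(\nabla_xB\,U+F_0)\,\dd s+\sum_{a=1}^l(\nabla_x\Sigma_a\,U+F_a)\,\dd W^a .
\]
The $F_a$ are polynomials in the lower-order derivatives of the flow and in derivatives of the coefficients along the path. Since $U\cdot\nabla_xB\,U\le C|U|^2$ and $\nabla_x\Sigma$ is bounded, It\^o's formula and Gr\"onwall's lemma give
\[
\E|U_s|^p\le C_p\Big(|U_t|^p+\sum_{a=0}^l\E\int_t^s|F_a|^p\Big),\qquad p\ge2 .
\]
The same inequality applies to the difference between a difference quotient and its formal limit. So the derivatives up to order $n_0-1$ exist and are continuous in every $L^p$. By induction their $L^p$ norms are at most $C_p(1+|x|)^c$, with $c$ independent of $p$. The chain rule now bounds $[u^n_k]_x$.

Finally, $u^n_k(x)=\E u^n_{k+1}(X^{t_k,x}_{t_{k+1}})$. Applying Dynkin's formula once, or $r+1$ times, gives the last two bounds.
\end{proof}

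Let $p_k^*$ be the Taylor polynomial of degree $r-1$ at $s=0$ of $s\mapsto\theta_{t_k+h_ks}$. Fix $A_0$, independent of $k$ and $M$, with $\|p_k^*\|\le A_0-1$.

\begin{lemma}\label{lem:extrap}
We have $\|p_k-p_k^*\|\le C(\bar e_k+M^{-r})$.
\end{lemma}

\begin{proof}
For $k<r-1$ the left side is at most $e_k+Ch_k$, and $h_k\le T(r/M)^r$. Let $k\ge r-1$. Since $1\le h_j/h_{j-1}\le r2^{r-1}$, the $r$ interpolation nodes lie in $[-r,0]$ and are separated by a constant depending only on $r$. At these nodes, Taylor's theorem bounds $p_k-p_k^*$ by $\bar e_k+Ch_k^r$. Lagrange's formula then bounds its coefficients.
\end{proof}

Write $P^p_k\phi(x)=\int\phi(\Theta_k(x,p,y))\,\nu(\dd y)$ and
\[
\xi_k(\phi)=\frac1N\sum_{i:X^i_k\in Q_R}\Big(\phi\big(\Theta_k(X^i_k,p_k,Y^i_k)\big)-P^{p_k}_k\phi(X^i_k)\Big).
\]

\begin{lemma}\label{lem:step}
There is $C_0$ such that the following hold when $C_0R^{c_0}\le\sqrt M$. Let $x\in Q_R$ and $\|p\|\le A_0$, and let $\phi\in C^{n_0-1}$ take values in a Hilbert space.
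\begin{enumerate}
\item[(a)] $|\Theta_k(x,p,y)-x|\le1$ for all $y\in[-R,R]^m$.
\item[(b)] $\|P^p_k\phi(x)-T_k\phi(x)\|\le Ch_k\big(\|p-p_k^*\|+M^{-r}+e^{-R}\big)\,\omega(x)[\phi]_x$.
\item[(c)] On the event $\{\|p_k\|\le A_0\}$, we have $\E[\xi_k(\phi)\mid\cF_k]=0$ and
\[
\|\xi_k(\phi)\|\le C\sqrt{h_k}\,R^{c_0}\,\frac{D_N}N\,\sup_{x\in Q_R}[\phi]_x .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=h_k$. Below, $c$ is an exponent depending only on $d,l,r,q$, and $c_0$ is chosen at least as large as all the values of $c$ that occur.

Since $\cL^0\id=hB$ and $\cL^a\id=\sqrt h\,\Sigma_a$, we can write $\Theta_k=x+\sqrt h\,G(x,p,y)$, where $G$ is a polynomial in $\sqrt h$ and $y$. For $\|p\|\le A_0$, its coefficients, their derivatives in $x$ up to order $d$ and their first derivatives in $p$ are bounded by $C(1+|x|)^c$. This gives (a). The moments of $\nu$ are bounded uniformly in $R$. Also $\int J_\alpha\,\dd\nu=0$ unless $\alpha$ consists of zeros only, and the terms of $G$ from such words carry a factor $\sqrt h$.

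\emph{Dependence on $p$.} Let $\dot G$ be the derivative of $G$ in $p$ in a unit direction. By the last observation, $|\int\dot G\,\dd\nu|\le C\sqrt h(1+|x|)^c$. The derivative of $P_k^p\phi(x)$ in that direction is
\[
\sqrt h\,\nabla\phi(x)\int\dot G\,\dd\nu+\sqrt h\int\big(\nabla\phi(x+\sqrt hG)-\nabla\phi(x)\big)\dot G\,\dd\nu .
\]
Its norm is at most $Ch(1+|x|)^c[\phi]_x$. It therefore suffices to prove (b) for $p=p_k^*$.

\emph{Consistency.} Let $z=\sqrt h\,G(x,p_k^*,y)$ and expand $\phi(x+z)$ to order $2r+1$. The remainder has mean at most $Ch^{r+1}(1+|x|)^c[\phi]_x$. The operator $T_k$ has order $2r$, so it remains to show that
\begin{equation}\label{eq:mom}
\Big|\int z^\beta\,\dd\nu-T_k\big[(\cdot-x)^\beta\big](x)\Big|\le C(h^{r+1}+he^{-R})(1+|x|)^c,\qquad|\beta|\le2r+1 .
\end{equation}
For $r=1$ this is a direct computation: the coordinates of $y$ are independent and symmetric, with variance $1-O(e^{-R})$.

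Let $r\ge2$. For a scalar function $\psi$ of $(t,x)$, define the process
\[
S_j\psi=\sum_{0\le|\alpha|\le j}(L^{\alpha_1}\cdots L^{\alpha_{|\alpha|}}\psi)(t_k,x)\,I_\alpha,\qquad I_\emptyset=1 .
\]
It satisfies $\dd S_j\psi=\sum_{a=0}^lS_{j-1}(L^a\psi)\,\dd W^a$. Formula \eqref{eq:step} involves at most $r-1$ derivatives in $s$, so for $p=p^*_k$ we may replace $\cL^0$ by $hL^0$ and $\cL^a$ by $\sqrt hL^a$. By Brownian scaling and the choice of $\nu$,
\[
\int z^\beta\,\dd\nu=\E\big[\big((S_r\id)(h)-x\big)^\beta\big].
\]
It\^o's product rule expands $I_\alpha I_{\alpha'}$ in words of length at least $\max(|\alpha|,|\alpha'|)$. So the words of length greater than $j$ span an ideal. Modulo this ideal, $S_j\psi\,S_j\psi'=S_j(\psi\psi')$. Indeed, this is clear for $j=0$, and the induction step follows by comparing It\^o's product rule with
\[
L^a(\psi\psi')=\psi L^a\psi'+\psi'L^a\psi+\one_{\{a=0\}}\sum_{a'=1}^lL^{a'}\psi\,L^{a'}\psi' .
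\]
Hence $(S_r\id-x)^\beta$ equals $S_r[(\cdot-x)^\beta]$ plus a finite combination of words longer than $r$, with coefficients bounded by $C(1+|x|)^c$. Now $\E I_\alpha(h)=h^{|\alpha|}/|\alpha|!$ if $\alpha$ consists of zeros, and $\E I_\alpha(h)=0$ otherwise. This proves \eqref{eq:mom}, and with it (b).

\emph{Proof of (c).} Given $\cF_k$, each $Y^i_k$ has law $\nu$, so the conditional mean vanishes. Consider the signed measure
\[
\varrho=\sum_{i:X^i_k\in Q_R}\big(\delta_{(X^i_k,Y^i_k)}-\delta_{X^i_k}\otimes\nu\big)\quad\text{on }[-R,R]^{d+m}.
\]
Quantile functions are monotone, so \eqref{eq:bal} gives $|\varrho(Q)|\le D_N$ for all boxes. We have $N\xi_k(\phi)=\langle\varrho,F\rangle$ with
\[
F(x,y)=\phi(x+\sqrt hG)-\phi(x)=\sqrt h\int_0^1\nabla\phi(x+s\sqrt hG)\,G\,\dd s,\qquad G=G(x,p_k,y).
\]
By (a) and the bounds on $G$, all $\partial_SF$ are bounded by $C\sqrt hR^c\sup_{Q_R}[\phi]_x$. Lemma \ref{lem:KH} completes the proof.
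\end{proof}

\subsection{Proof of the rate and concentration bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma_0=\epsilon/(8rc_0)$ and $K=\min(N,M^r)$, so that $R=K^\gamma$. Then
\begin{equation}\label{eq:R}
R^{c_0}\le M^{1/8},\qquad R^{4c_0}\le N^{\epsilon/2},\qquad M^{-r}\le K^{-1}\le R^{-8c_0}.
\end{equation}
Fix $\lambda'\ge1$ and put $\eta=\lambda'D_N/N$. We show that
\begin{equation}\label{eq:goal}
\bar e_M\le C\big(K^{-1}+R^{4c_0}\eta\big)
\end{equation}
outside an event of probability at most $6Me^{-\lambda'^2/2}$, and almost surely if $\lambda'=\sqrt M$. In view of \eqref{eq:R} and $K^{-1}\le M^{-r}+N^{-1}$, the choice $\lambda'=\sqrt M$ gives \eqref{eq:sure}. The choice $\lambda'^2=2\lambda^2+2\log(6M)$, for which $\lambda'\le C\lambda\sqrt{\log N}$, gives \eqref{eq:conc}.

The particles stay in $Q_{R+1}$, so $\bar e_M\le CR^{c_0}$ always. Hence, for any constants $K_*$ and $\delta_*>0$, the bound \eqref{eq:goal} is trivial if $K<K_*$ or $R^{3c_0}\eta>\delta_*$. We may thus assume that
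\begin{equation}\label{eq:regime}
K\ge K_*,\qquad R^{3c_0}\eta\le\delta_*\le1 .
\end{equation}
The values of $K_*$ and $\delta_*$ are fixed in Step 4. The constants in Steps 1--3 do not depend on them.

\emph{Step 1: the martingales.} Define the stopping time
\[
\tau=\min\{k\le M:e_k>R^{-c_0}\},\qquad\min\emptyset=\infty .
\]
Let $K_*$ be large. By \eqref{eq:R} and Lemma \ref{lem:extrap}, Lemma \ref{lem:step} applies, and
\begin{equation}\label{eq:pk}
\|p_k-p_k^*\|\le CR^{-c_0}\le1\quad\text{for }k<\tau .
\end{equation}
In particular, the map $\mathcal T$ has no effect before $\tau$.

Let $\Psi_\kappa(x)=(1+|x|^2)^{\kappa/2}$, so that $[\Psi_\kappa]_x\le C_\kappa\Psi_\kappa(x)$. We use the inequality of Pinelis \cite[Theorem 3.5]{P}: if Hilbert-valued martingale differences satisfy $\|d_k\|\le b_k$ for constants $b_k$, then
\[
\bP\Big(\max_n\Big\|\sum_{k<n}d_k\Big\|>\lambda'\Big(\sum_kb_k^2\Big)^{1/2}\Big)\le2e^{-\lambda'^2/2}.
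\]
For $M$ differences and $\lambda'=\sqrt M$, this probability is zero by the Cauchy--Schwarz inequality.

Apply it to the $M$ sequences $(\one_{\{k<\tau\}}\xi_k(u^n_{k+1}))_{k<n}$, $1\le n\le M$. Apply it also to $(\one_{\{k<\tau\}}\xi_k(\Psi_\kappa))_{k<M}$ for the two values $\kappa=2c_0$ and $\kappa=c_0+1/\gamma$. Use Lemma \ref{lem:step}(c) and $\sum h_k=T$. Outside an event of probability at most $6Me^{-\lambda'^2/2}$, which is null if $\lambda'=\sqrt M$, we obtain for all $n\le\tau\wedge M$
\begin{equation}\label{eq:mart}
\Big\|\sum_{k<n}\xi_k(u^n_{k+1})\Big\|\le CR^{2c_0}\eta,\qquad\Big|\sum_{k<n}\xi_k(\Psi_\kappa)\Big|\le CR^{\kappa+c_0}\eta .
\end{equation}
From now on we assume that \eqref{eq:mart} holds.

\emph{Step 2: empirical moments.} Item 2 of Assumption \ref{ass} gives $\cA_{\theta_t}\Psi_\kappa\le C\Psi_\kappa$. By Lemma \ref{lem:kolm},
\[
T_k\Psi_\kappa\le(1+Ch_k+Ch_k^2\omega)\Psi_\kappa .
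\]
On $Q_R$ we have $\omega\le CR^{c_0}$. So Lemma \ref{lem:step}(b), \eqref{eq:R} and \eqref{eq:pk} give, for every $\kappa>0$,
\begin{equation}\label{eq:lyap}
P^{p_k}_k\Psi_\kappa(x)\le(1+C_\kappa h_k)\Psi_\kappa(x),\qquad x\in Q_R,\ k<\tau .
\end{equation}
Frozen particles do not move. Therefore, for $k<\tau$,
\[
\langle\mu^N_{k+1},\Psi_\kappa\rangle\le(1+Ch_k)\langle\mu^N_k,\Psi_\kappa\rangle+\xi_k(\Psi_\kappa).
\]
Preimages of boxes under $\Pi$ are boxes. So \eqref{eq:init} and Lemma \ref{lem:KH} give
\begin{equation}\label{eq:init2}
\|\langle\mu^N_0,\phi\rangle-\langle\mu_0,\phi\circ\Pi\rangle\|\le CR^{d}\eta\sup_{x\in Q_{R+1}}[\phi]_x .
\end{equation}
In particular, $\langle\mu_0^N,\Psi_\kappa\rangle\le C(1+R^{\kappa+c_0}\eta)$. By \eqref{eq:mart} and the discrete Gr\"onwall lemma, for our two values of $\kappa$,
\[
\langle\mu^N_k,\Psi_\kappa\rangle\le C(1+R^{\kappa+c_0}\eta),\qquad k\le\tau\wedge M .
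\]
For $\kappa=2c_0$ we combine this with \eqref{eq:regime}. For $\kappa=c_0+1/\gamma$ we use that $\omega\le CK^{-1}\Psi_\kappa$ outside $Q_R$. The result is
\begin{equation}\label{eq:emp}
\langle\mu^N_k,\omega^2\rangle\le C,\qquad\langle\mu^N_k,\omega\one_{Q_R^c}\rangle\le C\big(K^{-1}+R^{2c_0}\eta\big),\qquad k\le\tau\wedge M .
\end{equation}

\emph{Step 3: the error recursion.} Let $n\le\tau\wedge M$ and write $u_k=u^n_k$. Then $u_n=f$ and $\theta_{t_n}=\langle\mu_0,u_0\rangle$. Telescoping gives
\begin{align*}
\langle\mu^N_n,f\rangle-\theta_{t_n}={}&\langle\mu_0^N-\mu_0,u_0\rangle+\sum_{k<n}\xi_k(u_{k+1})\\
&+\sum_{k<n}\big\langle\mu^N_k,\one_{Q_R}(P^{p_k}_ku_{k+1}-u_k)\big\rangle+\sum_{k<n}\big\langle\mu^N_k,\one_{Q_R^c}(u_{k+1}-u_k)\big\rangle .
\end{align*}
The first term is at most $C(R^{2c_0}\eta+K^{-1})$ in norm, by \eqref{eq:init2} and because $\int_{Q_R^c}\omega\,\dd\mu_0\le CR^{-1/\gamma}$. The second is bounded in \eqref{eq:mart}. For the third, Lemmas \ref{lem:kolm}, \ref{lem:extrap} and \ref{lem:step}(b) give
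\[
\|P^{p_k}_ku_{k+1}-u_k\|\le Ch_k(\bar e_k+K^{-1})\,\omega^2\quad\text{on }Q_R,
\]
where we used $e^{-R}\le CK^{-1}$. For the fourth, $\|u_{k+1}-u_k\|\le Ch_k\omega$. Inserting \eqref{eq:emp}, we find
\[
e_n\le C\big(K^{-1}+R^{2c_0}\eta\big)+C\sum_{k<n}h_k\bar e_k,\qquad n\le\tau\wedge M .
\]
Gr\"onwall's lemma yields $\bar e_{\tau\wedge M}\le C_1(K^{-1}+R^{2c_0}\eta)$.

\emph{Step 4: removing the stopping time.} By \eqref{eq:R} and \eqref{eq:regime}, the last bound is at most $C_1(R^{-7c_0}+\delta_*)R^{-c_0}$. Choose $\delta_*$ small and $K_*$ large so that this is at most $R^{-c_0}$. Then $\tau\le M$ would contradict the definition of $\tau$. Hence $\tau=\infty$, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\bar F(a)=\mu((a,\infty))$. Since $\mu$ is log-normal, the ratio $\bar F(a+1)/\bar F(a-1)$ is continuous and positive, and tends to $1$ as $a\to\pm\infty$. So it is bounded below by some $c_1>0$.

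Take a smooth nondecreasing $\psi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let $a=\max_ix_i$, and let $\delta$ be the distance in question multiplied by $\max_{j\le n}\sup|\psi^{(j)}|$. Testing with $\psi(\cdot-a)$ gives $\bar F(a+1)\le\delta$. Testing with $\psi(\cdot-a+1)$ gives
\[
1/N\le\bar F(a-1)+\delta\le(1+1/c_1)\,\delta.\qedhere
\]
\end{proof}

\subsection{Proof of strong convergence and of the cost bound}

\begin{proof}[Proof of Theorem \ref{thm:path}]
We keep the notation of the proof of Theorem \ref{thm:main}. Now $K=\min(N,M)$, and $M\le K^2$. The claim is trivial for bounded $K$, so let $K$ be large.

Define $W^i$ by interpolating the increments $\sqrt hZ^i_k$ with independent Brownian bridges, and include the bridges of the steps before $k$ in $\cF_k$. Given $\cF_k$, the vector $Z^i_k$ is standard normal. So $W^i$ is a Brownian motion for the filtration that equals $\cF_k\vee\sigma(W^i_s:s\le t)$ for $t\in[t_k,t_{k+1})$.

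Fix $i$. By \eqref{eq:lyap}, $\E\Psi_\kappa(X^i_{k\wedge\tau})\le C_\kappa$ for all $k$ and $\kappa$. Let $\tau_i$ be the first $k\le M$ at which $k=\tau$, or $X^i_k\notin Q_R$, or $Y^i_{k-1}\ne Z^i_{k-1}$. Frozen particles stay frozen, so
\[
\bP(\tau_i\le M)\le\bP(\tau\le M)+\bP(X^i_{M\wedge\tau}\notin Q_R)+2lMe^{-R^2/2}\le CK^{-8}.
\]
For the first term we used \eqref{eq:conc} with $\lambda$ a small multiple of $N^{1-\epsilon}R^{-c_0}$. For the second we used Markov's inequality with $\kappa=8/\gamma$.

For $k<\tau_i\wedge M$ and $t\in[t_k,t_{k+1}]$, put
\[
\tilde X_t=X^i_k+B(X^i_k,\hat\theta_k)(t-t_k)+\Sigma(X^i_k,\hat\theta_k)(W^i_t-W^i_{t_k}),
\]
and let $\tilde X_0=\zeta^i$. This defines a continuous process up to time $t_*=t_{\tau_i\wedge M}$, with $\tilde X_{t_k}=X^i_k$ for $k<\tau_i$. It solves
\[
\dd\tilde X_t=\big(B(\tilde X_t,\theta_t)+\rho_t\big)\dd t+\big(\Sigma(\tilde X_t,\theta_t)+\rho'_t\big)\dd W^i_t,
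\]
where, for $t\in[t_k,t_{k+1})$,
\[
|\rho_t|+|\rho'_t|\le C\big(1+|X^i_k|+|\tilde X_t|\big)^q\big(|\tilde X_t-X^i_k|+e_k+h\big).
\]
On $\{k<\tau_i\}$, the variables $X^i_k$ and $h^{-1/2}(\tilde X_t-X^i_k)$ have bounded moments of all orders. Theorem \ref{thm:main} gives $\|e_k\|_{L^4}\le C(h+N^{-1+\epsilon})$. By H\"older's inequality,
\[
\E\int_0^{t_*}\big(|\rho_t|^2+|\rho'_t|^2\big)\dd t\le C\big(h+N^{-2+2\epsilon}\big).
\]
Apply It\^o's formula to $|\bar X^i-\tilde X|^2$, followed by item 2 of Assumption \ref{ass}, the Burkholder--Davis--Gundy inequality and Gr\"onwall's lemma. This gives
\[
\E\sup_{t\le t_*}|\bar X^i_t-\tilde X_t|^2\le C\big(h+N^{-2+2\epsilon}\big),
\]
which handles the event $\{\tau_i>M\}$. On its complement, use $X^i_k\in Q_{R+1}$, $\E\sup_t|\bar X^i_t|^4<\infty$ and the Cauchy--Schwarz inequality. The contribution is at most $CR^2K^{-4}\le C(h+N^{-2})$.
\end{proof}

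\begin{proof}[Proof of Corollary \ref{cor:cost}]
Append $\phi$ to $f$. Choose $r$ and $\epsilon$ with $\frac1{1-\epsilon}+\frac1r<1+\frac\delta2$, and take
\[
N\asymp\tol^{-1/(1-\epsilon)},\qquad M\asymp\tol^{-1/r}.
\]
By Theorem \ref{thm:main}, $\langle\mu^N_M,\phi\rangle$ has the required accuracy. If $\dim\cH<\infty$, Proposition \ref{prop:sampler} bounds the expected cost by $CMN(\log N)^{d+l+1}=O(\tol^{-1-\delta})$.

For kernels we use the tolerance allowed in $\hat\theta_k$. Given $j$, take $n$ in Section \ref{sec:ex} so large that $y\mapsto\delta_y$ is of class $C^j$. Replace this map on $Q_{R+1}$ by its piecewise tensor-product interpolant of degree $j-1$ on a grid of width $\rho$. The error is at most $CR^{d+2}\rho^j$, which is at most $1/N$ for some $\rho\asymp(NR^{d+2})^{-1/j}$.

The measure component of $\hat\theta_k$ is then a combination of Dirac masses at $n_*=O((R/\rho)^d)$ fixed nodes. Its weights are computed in $O(N+n_*)$ operations, and each evaluation of $\Theta_k$ costs $O(n_*)$. For $j$ large and $\gamma$ small, $n_*=O(\tol^{-\delta/2})$. The total cost is again $O(\tol^{-1-\delta})$.
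\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AD} C. Aistleitner and J. Dick, Low-discrepancy point sets for non-uniform measures, \emph{Acta Arith.} 163 (2014).

\bibitem{ALS} R. Alweiss, Y. P. Liu and M. Sawhney, Discrepancy minimization via a self-balancing walk, \emph{Proc. STOC} (2021).

\bibitem{Bak} N. S. Bakhvalov, On the approximate calculation of multiple integrals (1959); English translation in \emph{J. Complexity} 31 (2015).

\bibitem{BJ} N. Bansal and H. Jiang, Quasi-Monte Carlo beyond Hardy--Krause, \emph{Proc. SODA} (2025).

\bibitem{BT} C. Bayer and J. Teichmann, The proof of Tchakaloff's theorem, \emph{Proc. Amer. Math. Soc.} 134 (2006).

\bibitem{Beck} J. Beck, Balanced two-colorings of finite sets in the square I, \emph{Combinatorica} 1 (1981).

\bibitem{BHTW} N. Ben Rached, A.-L. Haji-Ali, R. Tempone and L. Wilkosz, Forward propagation of low discrepancy through McKean--Vlasov dynamics, arXiv:2409.09821.

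\bibitem{BFT} M. Bossy, O. Faugeras and D. Talay, Clarification and complement to ``Mean-field description and propagation of chaos in networks of Hodgkin--Huxley and FitzHugh--Nagumo neurons'', \emph{J. Math. Neurosci.} 5 (2015).

\bibitem{BS} A. Bouillon and G. Samaey, Convergence of a single-ensemble multilevel scheme for McKean--Vlasov SDEs, arXiv:2609.10000.

\bibitem{C} S. Cerrai, \emph{Second Order PDE's in Finite and Infinite Dimension}, Lecture Notes in Math. 1762, Springer, 2001.

\bibitem{CST} J.-F. Chassagneux, L. Szpruch and A. Tse, Weak quantitative propagation of chaos via differential calculus on the space of measures, \emph{Ann. Appl. Probab.} 32 (2022).

\bibitem{CM} D. Crisan and E. McMurray, Cubature on Wiener space for McKean--Vlasov SDEs with smooth scalar interaction, \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{DLR} F. Delarue, D. Lacker and K. Ramanan, From the master equation to mean field game limit theory: large deviations and concentration of measure, \emph{Ann. Probab.} 48 (2020).

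\bibitem{DES} G. dos Reis, S. Engelhardt and G. Smith, Simulation of McKean--Vlasov SDEs with super-linear growth, \emph{IMA J. Numer. Anal.} 42 (2022); arXiv:1808.05530.

\bibitem{DST} G. dos Reis, W. Salkeld and J. Tugaut, Freidlin--Wentzell LDP in path space for McKean--Vlasov equations and the functional iterated logarithm law, \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{DM} R. Dwivedi and L. Mackey, Kernel thinning, \emph{J. Mach. Learn. Res.} 25 (2024).

\bibitem{GC} M. Gerber and N. Chopin, Sequential quasi Monte Carlo, \emph{J. R. Stat. Soc. Ser. B} 77 (2015).

\bibitem{HT} A.-L. Haji-Ali and R. Tempone, Multilevel and multi-index Monte Carlo methods for the McKean--Vlasov equation, \emph{Stat. Comput.} 28 (2018).

\bibitem{HST} M. Horres, S. M. Subbiah Pillai and R. Tempone, Computing expectations associated with McKean--Vlasov stochastic differential equations via probability-flow ordinary differential equations, arXiv:2611.32434.

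\bibitem{HJK} M. Hutzenthaler, A. Jentzen and P. E. Kloeden, Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients, \emph{Ann. Appl. Probab.} 22 (2012).

\bibitem{HKN} M. Hutzenthaler, T. Kruse and T. A. Nguyen, Multilevel Picard approximations for McKean--Vlasov stochastic differential equations, arXiv:2103.10870.

\bibitem{KP} P. E. Kloeden and E. Platen, \emph{Numerical Solution of Stochastic Differential Equations}, Springer, 1992.

\bibitem{LLT} P. L'Ecuyer, C. L\'ecot and B. Tuffin, A randomized quasi-Monte Carlo simulation method for Markov chains, \emph{Oper. Res.} 56 (2008).

\bibitem{LL} C. Litterer and T. Lyons, High order recombination and an application to cubature on Wiener space, \emph{Ann. Appl. Probab.} 22 (2012).

\bibitem{LM} W. Liu and X. Mao, Strong convergence of the stopped Euler--Maruyama method for nonlinear stochastic differential equations, \emph{Appl. Math. Comput.} 223 (2013).

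\bibitem{MT} F. Malrieu and D. Talay, Concentration inequalities for Euler schemes, in \emph{Monte Carlo and Quasi-Monte Carlo Methods 2004}, Springer, 2006.

\bibitem{Mel} S. M\'el\'eard, Asymptotic behaviour of some interacting particle systems; McKean--Vlasov and Boltzmann models, Lecture Notes in Math. 1627, Springer, 1996.

\bibitem{MC} W. J. Morokoff and R. E. Caflisch, A quasi-Monte Carlo approach to particle simulation of the heat equation, \emph{SIAM J. Numer. Anal.} 30 (1993).

\bibitem{NNS} A. Neufeld, T. A. Nguyen and P. Schmocker, Multilevel Picard approximations for McKean--Vlasov stochastic differential equations with nonconstant diffusion, arXiv:2502.03205.

\bibitem{Owen} A. B. Owen, Randomly permuted $(t,m,s)$-nets and $(t,s)$-sequences, in \emph{Monte Carlo and Quasi-Monte Carlo Methods in Scientific Computing}, Springer, 1995.

\bibitem{P} I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, \emph{Ann. Probab.} 22 (1994).

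\bibitem{SNKD} S. Soni, Neelima, C. Kumar and G. dos Reis, Tamed Euler approximation for fully superlinear growth McKean--Vlasov SDE and their particle systems: sharp rates for strong propagation of chaos, convergence and ergodicity, arXiv:2510.16427.

\bibitem{STT} L. Szpruch, S. Tan and A. Tse, Iterative multilevel particle approximation for McKean--Vlasov SDEs, \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{TT} D. Talay and L. Tubaro, Expansion of the global error for numerical schemes solving stochastic differential equations, \emph{Stochastic Anal. Appl.} 8 (1990).

\end{thebibliography}

\end{document}
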